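# Embedding cactus groups in Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rouquier and White constructed a morphism from the cactus group of a Coxeter group to the units of its Hecke algebra, and left open whether it is faithful. We prove that it is faithful for all Coxeter groups of rank at most three, for all simply laced Coxeter groups of rank four, and, in any rank, whenever the labels lie in $\{2,m,\infty\}$ for some $m\ge 4$. In particular, the $n$-fruit cactus group embeds in the Hecke algebra of $\mathfrak S_n$ for $n\le 5$. The question remains open in general.

**Keywords:** cactus group, Hecke algebra, reflection representation, hyperbolic space

## 1 Introduction

Cactus groups play for crystals the role that braid groups play for representations of quantum groups [6]. Every Coxeter system $(W,S)$ has a cactus group $C_W$, with one involution $\gamma_I$ for each irreducible finite standard parabolic subgroup $W_I$ [3]. Drinfeld's unitarization divides the half twist of $W_I$ by a square root of the full twist. This defines a morphism $\phi$ from $C_W$ to a completion of the braid group (see [5] for type $A$ and [10] in general). Passing to the Hecke algebra $H_W$ gives a morphism $\eta:C_W\to H_W^\times$.

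Rouquier and White [10] composed $\eta$ with Lusztig's map to the asymptotic algebra. They raised the question of whether this composite, or even $\phi$, is faithful [10, Remark 4.4]. Lusztig's map is injective for finite and affine $W$, so there the first question is whether $\eta$ is injective. We consider this question for arbitrary $W$. It is the cactus analogue of the problem of embedding an Artin group in its Hecke algebra, which Sentinelli solved in the right-angled case [11]. The closest earlier results are the formulas for dihedral groups in [10], and Yu's theorem that $C_W$ is linear for finite $W$, which uses a different representation [14]. The subgroup of $C_{\mathfrak S_n}$ generated by the $\gamma_I$ with $|I|=1$ is the twin group, whose action in the Burau representation is studied in [4].

We give a positive answer for three families of Coxeter groups (Theorem 4.4). They include the types $A_3$, $B_3$, $H_3$, $A_4$, $D_4$ and $\widetilde A_3$, and all triangle groups. For every irreducible simply laced $W$, we also show that $\eta$ is injective on the subgroup generated by the $\gamma_I$ with $|I|\le2$. This is a partial answer: we do not decide the types $B_4$, $F_4$, $H_4$, nor any irreducible finite type of rank at least five.

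Section 2 recalls the construction of $\eta$. Section 3 computes the action of $C_W$ in the reflection representation of $H_W$ and uses its poles to treat the generators of rank at most two. Section 4 adds a ping-pong argument in hyperbolic space and proves the main result.

## 2 Background

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and labels $m_{st}$. Its Coxeter graph joins $s$ and $t$ when $m_{st}\ge3$. We refer to [7, Chapter 5] for root systems and the geometric representation.

### 2.1 The cactus group

Let $\mathcal P$ be the set of non-empty connected subsets $I\subseteq S$ such that $W_I$ is finite. For $I\in\mathcal P$, let $w_I$ be the longest element of $W_I$, and put $\theta_I(s)=w_Isw_I$ for $s\in I$. Two subsets of $S$ are *orthogonal* if they are disjoint and no edge joins them.

**Definition 2.1** ([3]; see [10, Section 2.4])**.** The *cactus group* $C_W$ has generators $\gamma_I$, for $I\in\mathcal P$, and relations:

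1. $\gamma_I^2=1$.
2. $\gamma_I\gamma_J=\gamma_J\gamma_I$ if $I$ and $J$ are orthogonal.
3. $\gamma_I\gamma_J=\gamma_J\gamma_{\theta_J(I)}$ if $I\subseteq J$.

We write $\gamma_s$ for $\gamma_{\{s\}}$. For $W=\mathfrak S_n$, this is the $n$-fruit cactus group $J_n$.

Distinct $I,J\in\mathcal P$ are *compatible* if they are nested or orthogonal. In that case, put $J(I)=\theta_J(I)$ if $I\subset J$, and $J(I)=I$ otherwise. Then $J(I)$ is compatible with $J$, we have $J(J(I))=I$, and
$$\gamma_I\gamma_J=\gamma_{I(J)}\gamma_{J(I)}.\tag{2.1}$$

### 2.2 The morphism to the Hecke algebra

Let $H_W$ be the Hecke algebra over $\mathbb Q(v)$. Its generators $T_s$ satisfy the braid relations and $(T_s-v)(T_s+v^{-1})=0$.

**Proposition 2.2** ([10], Propositions 2.1, 3.2, 3.3 and Corollary 3.6)**.** *There is a morphism $\eta:C_W\to H_W^\times$, factoring through $\phi$, such that $\tilde w_I=\eta(\gamma_I)$ satisfies:*

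1. *$\tilde w_I$ is a linear combination of the $T_w$, $w\in W_I$, with coefficients regular at $v=1$.*
2. *$\tilde w_I$ specializes to $w_I$ at $v=1$.*
3. *$\tilde w_IT_s\tilde w_I^{-1}=T_{\theta_I(s)}$ for $s\in I$.*

The character $T_s\mapsto v$ sends the involution $\tilde w_I$ to $\pm1$. Setting $v=1$ shows that the sign is $+$.

**Lemma 2.3.** *If $\eta$ is injective for each irreducible component of $W$, then it is injective for $W$.*

*Proof.* If $W=W_1\times W_2$, then $C_W=C_{W_1}\times C_{W_2}$ and $H_W=H_{W_1}\otimes H_{W_2}$. An equality $\eta(g_1)\otimes\eta(g_2)=1$ forces both factors to be scalars. The character $T_s\mapsto v$ shows that both scalars are $1$. ∎

## 3 A reflection representation of the cactus group

From now on, $W$ is irreducible, except in the statement of Theorem 4.4 and its corollary. For each pair $s\ne t$, choose an integer $d_{st}=d_{ts}$ as follows:

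- If $m_{st}=2$, then $d_{st}=2$.
- If $3\le m_{st}<\infty$, then $d_{st}\ge3$ and $m_{st}$ is an odd multiple of $d_{st}$.
- If $m_{st}=\infty$, then $d_{st}\ge3$ is arbitrary.

Put $c_{st}=2\cos(\pi/d_{st})$ and $x=v+v^{-1}$. Let $V$ be the $\mathbb R(v)$-vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form
$$B(\alpha_s,\alpha_s)=x,\qquad B(\alpha_s,\alpha_t)=-c_{st}\quad(s\neq t).$$
The operators
$$T_s\,y=vy-B(\alpha_s,y)\alpha_s$$
define the reflection representation [2] of the Hecke algebra with labels $d_{st}$. A braid relation of length $d$ implies the one of length any multiple of $d$, so $V$ is also an $H_W$-module.

For $I\subseteq S$, let $V_I$ be the span of the $\alpha_s$ with $s\in I$. Its Gram determinant is a monic polynomial in $x$, so $V=V_I\oplus V_I^\perp$.

**Proposition 3.1.** *For $I\in\mathcal P$, the element $\tilde w_I$ is the identity on $V_I^\perp$, and it sends $\alpha_s$ to $-\alpha_{\theta_I(s)}$ for $s\in I$.*

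*Proof.* Each $T_s$ with $s\in I$ acts by $v$ on $V_I^\perp$. This gives the first assertion.

Let $\vartheta$ be the linear map on $V_I$ given by $\alpha_s\mapsto\alpha_{\theta_I(s)}$. It is an isometry. This is clear if $|I|\le2$. If $|I|\ge3$, all labels in $I$ are at most $5$, so $d_{st}=m_{st}$ on $I$, and $\theta_I$ preserves these labels.

Hence $\vartheta\tilde w_I$ commutes on $V_I$ with each operator $v-T_s$, $s\in I$. The image of $v-T_s$ is the line through $\alpha_s$, so $\vartheta\tilde w_I$ is diagonal. Its eigenvalues at adjacent vertices agree, so it is a scalar. Since $\tilde w_I^2=1$, we get $\tilde w_I=\pm\vartheta$ on $V_I$.

At $v=1$, the module $V_I$ becomes the geometric representation for the labels $d_{st}$, where the longest element acts by $-\vartheta$. The image of $w_I$ is that longest element. This needs checking only when $|I|=2$, and then it holds because $m_{st}/d_{st}$ is odd. ∎

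Thus $C_W$ acts on $V$ through $\eta$ by isometries whose entries are rational functions of $x$. The matrix of $\gamma_I$ is regular at every real value of $x$ where $B$ is non-degenerate on $V_I$.

For $e=\{s,t\}\in\mathcal P$, the vectors $n_e=\alpha_s+\alpha_t$ and $p_e=\alpha_s-\alpha_t$ are orthogonal. Proposition 3.1 gives
$$\gamma_sy=y-\frac{2B(\alpha_s,y)}{x}\,\alpha_s,\qquad
\gamma_ey=y-\frac{B(n_e,y)}{x-c_{st}}\,n_e-\delta_e\,\frac{B(p_e,y)}{x+c_{st}}\,p_e,\tag{3.1}$$
where $\delta_e=1$ if $m_{st}$ is even and $\delta_e=0$ otherwise.

**Example 3.2.** For $W=\mathfrak S_3$, the trace of $\gamma_s\gamma_t$ on $V$ is $4/x^2-2$. Hence $\gamma_s\gamma_t$ has infinite order, although it has order $3$ at $v=1$.

Let $A=(c_{st})$, with zero diagonal. By the Perron–Frobenius theorem, its largest eigenvalue $\lambda$ has an eigenvector $o=\sum o_s\alpha_s$ with all $o_s>0$, unique up to scaling. We have
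$$B(\alpha_s,o)=(x-\lambda)\,o_s.\tag{3.2}$$

### 3.1 The generators of rank at most two

In this subsection, $|S|\ge3$, and there is an integer $m\ge3$ such that every finite label other than $2$ is an odd multiple of $m$. Take $d_{st}=m$ on every edge. Put $c=2\cos(\pi/m)$, and let $B_0$ be the value of $B$ at $x=c$.

Let $G$ be the subgroup of $C_W$ generated by the $\gamma_s$. It is a quotient of the right-angled Coxeter group obtained by giving every edge the label $\infty$. By (3.1), $G$ acts regularly at $x=c$, and there it acts by the geometric representation of that right-angled group. This representation is faithful, so $G$ is that Coxeter group and acts faithfully on $V$. We write $G_I$ for its standard parabolic subgroups.

For $e=\{s,t\}\in\mathcal P$, let $e^+$ consist of $s$, $t$ and the vertices orthogonal to $e$. Then
$$B_0(\alpha_u,n_e)=0\quad\text{for }u\in e^+,\qquad B_0(\alpha_u,n_e)<0\quad\text{for }u\notin e^+.\tag{3.3}$$
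Let $C_e=G_e\cup\gamma_eG_e$ be the subgroup generated by $\gamma_s,\gamma_t,\gamma_e$. The group $G_{e^+}$ preserves $V_e$ and fixes $n_e$ at $x=c$. It also normalizes $C_e$ and conjugates $\gamma_e$ into $\gamma_eG_e$.

To an expression $\beta=w\gamma_ew^{-1}$, with $w\in G$, we attach the real vector $\nu=(wn_e)|_{x=c}$ and the subgroup $D=wC_ew^{-1}$. By (3.1), each element of $D$ has at most a simple pole at $x=c$, and
$$(x-c)(\beta-1)\big|_{x=c}:\ y\longmapsto-B_0(\nu,y)\,\nu.\tag{3.4}$$

**Lemma 3.3.** *The vector $\nu$ is non-zero and has non-negative coordinates. For two such expressions $\beta$ and $\beta'$, one of the following holds:*

- *(linked) $B_0(\nu,\nu')<0$.*
- *(orthogonal) $\beta\beta'=\beta'\beta$ in $C_W$, and $(\beta-1)(\beta'-1)=0$ on $V$.*
- *(parallel) $\nu=\nu'$, $D=D'$ and $\beta\beta'\in G$.*

*Proof.* Let $w=\gamma_{s_1}\cdots\gamma_{s_l}$ be a reduced expression in $G$. At $x=c$, the vectors $\rho_i=\gamma_{s_1}\cdots\gamma_{s_{i-1}}\alpha_{s_i}$ are positive roots. For any two-element set $e'\in\mathcal P$, telescoping gives
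$$wn_{e'}=n_{e'}-\frac2c\sum_{i=1}^lB_0(\alpha_{s_i},n_{e'})\,\rho_i.\tag{3.5}$$
Together with (3.3), this proves the first assertion and shows that $B_0(n_e,wn_{e'})\le0$.

After conjugation by $G$, we may assume that $\beta=\gamma_e$ and $\beta'=w'\gamma_{e'}w'^{-1}$. Suppose that they are not linked. Write $w'=awb$, where $a\in G_{e^+}$, $b\in G_{e'^+}$, and $w$ has minimal length in its double coset. Then $B_0(n_e,wn_{e'})=0$.

We claim that $w=1$. Otherwise $s_l\notin e'^+$ by minimality, so $\rho_l$ has a positive coefficient in (3.5). Every term of (3.5) pairs non-positively with $n_e$, hence $B_0(n_e,\rho_l)=0$. By (3.3), the root $\rho_l$ is supported on $e^+$. Its reflection $r=w\gamma_{s_l}w^{-1}$ therefore lies in $G_{e^+}$. But $rw=w\gamma_{s_l}$ is shorter than $w$, a contradiction.

Thus $w'=ab$ and $B_0(n_e,n_{e'})=0$, so $e'\subseteq e^+$. Since $e'$ is connected, either $e'=e$ or $e'$ is orthogonal to $e$.

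If $e'=e$, then $w'\in G_{e^+}$, and the pair is parallel. Otherwise, $\beta\in aC_ea^{-1}$ and $\beta'\in aC_{e'}a^{-1}$ commute. Moreover, the image of $\beta'-1$ lies in $aV_{e'}$, which is orthogonal to $aV_e=V_e$ and hence killed by $\beta-1$. ∎

We detect non-trivial elements by their leading pole. This is in the spirit of Shalen's construction of faithful representations of amalgamated products [12].

**Theorem 3.4.** *Under the hypotheses of this subsection, the subgroup of $C_W$ generated by the $\gamma_I$ with $|I|\le2$ acts faithfully on $V$. In particular, $\eta$ is injective on this subgroup.*

*Proof.* Any element of the subgroup can be written as $g=\beta_1\cdots\beta_kw$, where $w\in G$ and each $\beta_i$ is as above. Choose $k$ minimal. If $k=0$, we use the faithfulness of $G$. For $k\ge1$, we show that $\beta_1\cdots\beta_k$ has a pole at $x=c$. As $w^{-1}$ has none, $g$ then acts non-trivially.

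First, if $i<j$ are parallel, some index between them is linked to both. Suppose that no index between them is linked to $i$, and let $j'\le j$ be the first index after $i$ that is parallel to $i$. Then $\beta_i$ commutes with all factors strictly between $i$ and $j'$. We may move it next to $\beta_{j'}$ and then move $\beta_i\beta_{j'}\in G$ to the right end, conjugating the later factors. This contradicts the minimality of $k$. So some index between them is linked to $i$, and it is linked to $j$ because $\nu_i=\nu_j$.

Call an increasing sequence of indices a *chain* if its consecutive terms are linked. Let $L\ge1$ be the largest number of terms in a chain. Put $N_i=\beta_i-1$ and expand
$$\beta_1\cdots\beta_k=1+\sum_{r\ge1}\ \sum_{i_1<\dots<i_r}N_{i_1}\cdots N_{i_r}.$$
In a non-zero term, consecutive indices are linked or parallel. Cut the sequence between each pair of consecutive linked indices, and suppose that this leaves $q$ runs. The product over one run is a linear combination of elements of a single subgroup $D$, so it has at most a simple pole. Hence the term has a pole of order at most $q$.

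If some run has more than one index, insert between each pair of consecutive parallel indices an index linked to both. The result is a chain with more than $q$ terms, so $q<L$. If all runs have one index, the sequence is itself a chain.

Consequently $(x-c)^L\beta_1\cdots\beta_k$ is regular at $x=c$, and only the chains with $L$ terms contribute to its value there. By (3.4), this value sends $o$ to
$$\sum_{\text{chains }i_1<\dots<i_L}\ \prod_{j=1}^{L-1}\bigl(-B_0(\nu_{i_j},\nu_{i_{j+1}})\bigr)\cdot\bigl(-B_0(\nu_{i_L},o)\bigr)\,\nu_{i_1}.$$
The graph is connected and has at least three vertices, so $\lambda\ge\sqrt2\,c>c$. By (3.2), every coefficient in this sum is positive. The vectors $\nu_i$ are non-zero with non-negative coordinates, so the sum is non-zero. ∎

## 4 The cactus group action on hyperbolic space

We now consider two cases, each with a real number $x_0$.

**(A)** $|S|\in\{2,3\}$. Take $d_{st}=m_{st}$ for finite labels, $d_{st}=3$ for infinite labels, and $x_0=1/2$.

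**(B)** $|S|=4$, and every finite label other than $2$ is an odd multiple of $3$. Take $d_{st}=3$ on every edge, and $x_0=1$.

In types $A_3$ and $A_4$, the geometry below is a form of the known hyperbolic structures on the moduli spaces of five and six points on a circle [1, 9].

In this section, $B_0$ denotes the value of $B$ at $x=x_0$. It has signature $(|S|-1,1)$, because $x_0$ lies strictly between the two largest eigenvalues of $A$:

- In case (A), we have $\lambda\ge1$, and the second eigenvalue is non-positive. For $|S|=3$, this follows from $\operatorname{tr}A=0$ and $\det A\ge0$.
- In case (B), we have $\lambda\ge\sqrt2$. Among the six connected graphs on four vertices, the largest second eigenvalue is that of the path, namely $(\sqrt5-1)/2$.

By (3.2), $B_0(o,o)<0$. Let
$$\Omega=\{y\in\mathbb R^S:\ B_0(y,y)\le0,\ B_0(y,o)<0\},$$
and let $X\subset\mathbb P(\mathbb R^S)$ be its image. This is hyperbolic space together with its boundary. We always represent points of $X$ by vectors of $\Omega$, and we use the following facts.

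- For $y,z\in\Omega$, we have $B_0(y,z)\le0$, with equality only for proportional isotropic vectors.
- Every non-zero $y$ with $B_0(y,y)\le0$ lies in $\Omega$ or in $-\Omega$. By (3.2), it lies in $\Omega$ if its coordinates are non-negative.

Put $\mathcal P'=\mathcal P\setminus\{S\}$. Each $I\in\mathcal P'$ is of exactly one of the three kinds below.

**Definition 4.1.** Define subsets $U_I^+$ and $U_I^-$ of $X$ by the following table, where $y_u$ is the coefficient of $\alpha_u$ in $y$.

| Kind | $I$ | $U_I^+$ | $U_I^-$ |
|---|---|---|---|
| vertex | $\{s\}$ | $B_0(\alpha_s,y)\ge0$ | $B_0(\alpha_s,y)\le0$ |
| facet | $S\setminus\{u\}$, with at least two elements | $y_u\le0$ | $y_u\ge0$ |
| cusp | two elements, in case (B) | $\{[n_I]\}$ | $X\setminus\{[n_I]\}$ |

For every $I$, the point $[o]$ lies in $U_I^-$ and not in $U_I^+$.

For a facet $I$, the inverse of the Gram matrix of $B_0$ on $V_I$ is
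$$\frac1{x_0^2-c_{st}^2}\begin{pmatrix}x_0&c_{st}\\c_{st}&x_0\end{pmatrix}\ \text{ in case (A)},\qquad
-\begin{pmatrix}0&1&1\\1&1&1\\1&1&0\end{pmatrix}\ \text{ in case (B)},\tag{4.1}$$
since in case (B) a facet has type $A_3$. All these entries are non-positive. The Perron vector $o_I$ of the restriction of $A$ to $I$ has eigenvalue $c_{st}$ or $\sqrt2$, which exceeds $x_0$. So $o_I\in\Omega$ and $B_0(o_I,o_I)<0$.

For a non-zero vector $y\in\mathbb R(x)^S$, let $[y]\in\mathbb P(\mathbb R^S)$ be the limit of its line as $x\to x_0$.

**Lemma 4.2.** *Let $I,J\in\mathcal P'$.*

1. *If $[y]\in U_J^-$, then $[\gamma_Jy]\in U_J^+$.*
2. *If $I$ and $J$ are compatible and $[y]\in U_J^-\cap U_{J(I)}^-$, then $[\gamma_Jy]\in U_I^-$.*

*Proof.* Suppose that $J=\{s\}$. Then $\gamma_s$ is regular at $x_0$, where it is the reflection in a vector of positive norm. It preserves $\Omega$ and exchanges $U_J^-$ with $U_J^+$. It fixes $\alpha_t$ for every vertex $t$ orthogonal to $s$, and it preserves $y_u$ for $u\ne s$. It also fixes $n_I$ for every compatible cusp $I$, since then $B_0(\alpha_s,n_I)=0$. Both assertions follow.

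Suppose that $J=S\setminus\{u\}$ is a facet. By (4.1), $\gamma_J$ is regular at $x_0$. The isometry $-\gamma_J$ fixes $o_J$, so it preserves $\Omega$. It changes the sign of $y_u$, which gives 1. As the graph is connected, every $I\in\mathcal P'$ compatible with $J$ is contained in $J$. Since $-\gamma_J$ sends $\alpha_s$ to $\alpha_{\theta_J(s)}$ for $s\in J$, it sends $U_{J(I)}^-$ to $U_I^-$. This gives 2.

Suppose that $J$ is a cusp. Scale $y$ so that it is regular and non-zero at $x_0=1$. As $[y]\in X\setminus\{[n_J]\}$, the function $B(n_J,y)$ does not vanish at $x=1$. By (3.1), $[\gamma_Jy]=[n_J]$, which gives 1. Two cusps are never compatible, because the graph is connected on four vertices. If a vertex $s$ is compatible with $J$, then $B_0(\alpha_s,n_J)=0$. If a facet $S\setminus\{u\}$ is compatible with $J$, then $(n_J)_u=0$. In both cases $[n_J]\in U_I^-$, which gives 2. ∎

**Lemma 4.3.** *If $I,J\in\mathcal P'$ are distinct and not compatible, then $U_J^+\subseteq U_I^-$.*

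*Proof.* For each unordered pair, we prove the inclusion in both orders.

*Two adjacent vertices $s,t$.* We have $c_{st}\ge x_0$, so $\alpha_s+\alpha_t\in\Omega$. Hence $B_0(\alpha_s,y)+B_0(\alpha_t,y)\le0$ on $\Omega$, which gives both inclusions.

For the next two cases, define $\omega_u$ by $B_0(\omega_u,y)=y_u$. If $I=S\setminus\{u\}$ is a facet, then $\omega_u$ is orthogonal to $o_I$, so it has positive norm.

*A facet $I=S\setminus\{u\}$ and the vertex $u$.* Write $\alpha_u=\pi+\kappa\omega_u$, with $\pi$ in the real span of the $\alpha_s$, $s\in I$. Pairing with $\omega_u$ shows that $\kappa>0$. For $s\in I$, we have $B_0(\pi,\alpha_s)=-c_{us}\le0$, so (4.1) gives $B_0(\pi,\pi)\le0$. Moreover, $B_0(\pi,o_I)=B_0(\alpha_u,o_I)<0$, hence $\pi\in\Omega$. It follows that $B_0(\alpha_u,y)\le\kappa y_u$ on $\Omega$, which gives both inclusions.

*Two facets $I=S\setminus\{u\}$ and $J=S\setminus\{u'\}$.* By Jacobi's identity, the Gram determinant of $(\omega_u,\omega_{u'})$ is the Gram determinant of $(\alpha_s)_{s\in I\cap J}$ divided by $\det B_0<0$. The former of these two is $1/2$ in case (A), and $0$ or $1$ in case (B). Thus the unit vectors $a$ and $b$ in the directions of $\omega_u$ and $\omega_{u'}$ satisfy $|B_0(a,b)|\ge1$.

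So one of the non-zero vectors $a\pm b$ has non-positive norm, and its pairing with $\Omega$ does not change sign. It is not $a-b$, whose pairing is negative with $o_I$ and positive with $o_J$. Since $B_0(a+b,o)>0$, we get $B_0(a,y)+B_0(b,y)\ge0$ on $\Omega$. This gives both inclusions.

*A cusp $e$ and another set $I$.* It suffices to show that $[n_e]\notin U_I^+$. If $I$ is a vertex $u$, then $u\notin e$ is adjacent to $e$, and $B_0(\alpha_u,n_e)<0$. If $I=S\setminus\{u\}$ is a facet, then $u\in e$ and $(n_e)_u=1$. If $I$ is another cusp, then $[n_I]\ne[n_e]$. ∎

The induction in the next proof adapts the ping-pong lemma for right-angled groups (see [8]) to the relations (2.1).

**Theorem 4.4 (Main result).** *The morphism $\eta:C_W\to H_W^\times$ is injective if each irreducible component of $W$ satisfies one of the following conditions:*

1. *Its rank is at most three.*
2. *Its rank is four, and every finite label other than $2$ is an odd multiple of $3$.*
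3. *For some $m\ge3$, every finite label other than $2$ is an odd multiple of $m$, and there is no standard parabolic subgroup of type $A_3$. (The last requirement is automatic if $m\ge4$.)*

*If $W$ is irreducible, then $C_W$ already acts faithfully on an $H_W$-module of dimension $|S|$ over $\mathbb R(v)$.*

*Proof.* By Lemma 2.3, we may assume that $W$ is irreducible. In rank one, $\gamma_s$ acts on $V$ by $-1$.

Suppose that condition 3 holds and $|S|\ge3$. The hypothesis on the labels also excludes the types $B_3$ and $H_3$. So every $I\in\mathcal P$ has at most two elements, and Theorem 3.4 applies.

The remaining cases are (A) and (B). Let $C'$ be the subgroup generated by the $\gamma_I$ with $I\in\mathcal P'$, and let $\ell$ be the word length in these generators. Call $I$ an *ascent* of $g\in C'$ if $\ell(\gamma_Ig)=\ell(g)+1$. We prove by induction on $\ell(g)$ that
$$[go]\in U_I^-\quad\text{for every ascent }I\text{ of }g.\tag{4.2}$$

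This holds for $g=1$. Otherwise, write $g=\gamma_Jh$, where $J$ is an ascent of $h$. By induction, $[ho]\in U_J^-$, so Lemma 4.2 gives
$$[go]\in U_J^+.\tag{4.3}$$
Let $I$ be an ascent of $g$. Then $I\ne J$. If $I$ and $J$ are not compatible, (4.2) follows from (4.3) and Lemma 4.3.

If they are compatible, then $\gamma_Ig=\gamma_{I(J)}\gamma_{J(I)}h$ by (2.1). This element has length $\ell(h)+2$, so $J(I)$ is an ascent of $h$. By induction, $[ho]\in U_J^-\cap U_{J(I)}^-$, and the second part of Lemma 4.2 gives (4.2).

Since $[o]\notin U_J^+$, equation (4.3) shows that no non-trivial element of $C'$ preserves the line through $o$. If $W$ is infinite, then $C'=C_W$ and we are done.

If $W$ is finite, then $C_W=C'\cup C'\gamma_S$. Proposition 3.1 and the uniqueness of the Perron vector give $\gamma_So=-o$. So $g\gamma_S$, with $g\in C'$, can act trivially only if $g=1$, and $\gamma_S$ itself does not act trivially. ∎

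**Corollary 4.5.** *For the groups of Theorem 4.4, the morphism $\phi$ is injective, and $\eta$ remains injective when $v$ is specialized to a transcendental number. For those among them that are finite or affine, the morphism of Rouquier and White to the asymptotic algebra is faithful. In particular, all of this holds for $J_n$ with $n\le5$.*

*Proof.* The morphism $\eta$ factors through $\phi$. A transcendental specialization is injective on $\mathbb Q(v)$. Finally, Lusztig's map is injective for finite and affine $W$ [13, Chapter 18]. ∎
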